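\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\title{A local proof of the exponential versions of\\ Szpiro's discriminant conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Von K\"anel proved exponential versions of Szpiro's discriminant conjecture over number fields for hyperelliptic curves, for semi-stable cyclic covers of the line of prime degree, and for curves of genus one. We give a short proof of these three theorems. Two local inequalities bound the discriminant exponents by the valuations of the cross-ratios of the branch points. They replace the effective Shafarevich theorem and all the Arakelov theory of the original proofs. For hyperelliptic curves without a rational Weierstrass point, the bound for the logarithm of the discriminant improves from quasi-polynomial to polynomial in the conductor.
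\end{abstract}

\section{Introduction}

Consider an elliptic curve $E$ over a number field $K$, and write $\Delta_E$ and $N_E$ for the absolute norms of its minimal discriminant and its conductor. Szpiro's conjecture predicts that $\Delta_E\leq cN_E^\kappa$, with $c$ and $\kappa$ determined by $K$. Von K\"anel \cite{vK} proved the exponential version
\begin{equation}\label{eq:exp}
\log\Delta_E\leq cN_E^\kappa .
\end{equation}
His main results \cite[Theorems 3.1--3.3]{vK} give such a bound for all curves of genus one, for semi-stable cyclic covers of the line of prime degree, and for hyperelliptic curves with a $K$-rational Weierstrass point. For an arbitrary hyperelliptic curve $C$ they give $\log\Delta_C\leq\exp(c(\log N_C)^6)$. We prove all of these results again, and we obtain a bound of the shape (\ref{eq:exp}) in the last case too.

The proofs in \cite{vK} compare discriminants with global heights. For hyperelliptic curves they use the effective Shafarevich theorem of \cite{vK2}, which rests on the reduction theory of Evertse and Gy\H{o}ry. For cyclic covers they use the comparisons between heights of plane models, theta heights and Faltings heights, followed by the arithmetic Noether formula, the inequality $\omega^2\geq0$ and a lower bound for Faltings' delta invariant. Genus one has a third proof, through the Faltings height and the Kodaira--N\'eron classification.

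Our argument estimates the discriminant one place at a time. We show that its exponent at $v$ is at most linear in the largest valuation at $v$ of a cross-ratio of four branch points. For hyperelliptic curves it is enough to centre and rescale the roots over the completion $K_v$. For cyclic covers we expand the covering map in a Laurent series at a node of the stable model. Both arguments work in every residue characteristic. Summing over $v$, we bound the discriminant by the heights of the cross-ratios.

The rest of the proof follows earlier work. That the cross-ratios solve unit equations is an idea of Par\v{s}in \cite{Par}, Oort \cite{Oo} and de Jong--R\'emond \cite{JR}. As in \cite{vK}, we bound the solutions by the theorem of Gy\H{o}ry--Yu \cite{GY}, which comes from logarithmic forms, and we pass from a genus one curve to its Jacobian by \cite{LLR}. Some Diophantine input of this kind is unavoidable, because (\ref{eq:exp}) for Frey curves is an exponential $abc$ inequality.

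Section \ref{sec:conj} recalls the discriminants and the conjectures, and Section \ref{sec:results} contains the statements. Section \ref{sec:heights} introduces the cross-ratios. The two local inequalities are proved in Section \ref{sec:disc}. Section \ref{sec:units} puts the Gy\H{o}ry--Yu bound in the form we need, and Section \ref{sec:proofs} combines the estimates.

We fix the following conventions. The field $K$ has degree $d$, and $D_L$ is the absolute value of the discriminant of a number field $L$. Curves are smooth, projective and geometrically connected, of genus $g\geq1$. A finite place $v$ of $K$ has a residue field with $N_v$ elements and is normalized by $v(K^\times)=\ZZ$. We extend $v$ to the completion $\CC_v$ of an algebraic closure of $K_v$, and we fix a $K$-embedding $\bar K\subset\CC_v$. The absolute logarithmic Weil height is $h$, and $\log^*x=\max(1,\log x)$.

\section{Discriminant conjectures}\label{sec:conj}

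We use the definitions of \cite[Section 2]{vK}. A curve $C$ over $K$ is \emph{hyperelliptic} if it has a morphism of degree two to $\PP^1_K$. Genus one is allowed. The discriminant of an equation $y^2+f_2(x)y=f(x)$ for $C$ is $2^{4g}$ times the discriminant of $f+f_2^2/4$, viewed as a binary form of degree $2g+2$. Let $n_v$ be the least valuation of the discriminant of such an equation with $v$-integral coefficients in $K$, and put $\Delta_C=\prod N_v^{n_v}$. One has $n_v=0$ at places of good reduction, and for elliptic curves $\Delta_C$ is the classical minimal discriminant \cite{Liu96}.

For any curve $X$ over $K$, let $\delta_v$ be the valuation of Deligne's discriminant of the minimal regular model at $v$, and put $D_X=\prod N_v^{\delta_v}$. By Saito \cite{Sa}, $-\delta_v$ is the Artin conductor of that model. We need only the following properties.
\begin{itemize}
\item[(a)] If $X$ has semi-stable reduction at $v$, then $\delta_v$ counts the nodes in the geometric special fiber of the minimal regular model \cite{Sa}.
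\item[(b)] If $g=1$ and $E$ is the Jacobian of $X$, then $D_X=\Delta_E$ \cite[Theorem 5.9 and p.~509]{LLR}.
\item[(c)] If $g=2$, then $X$ is hyperelliptic and $\delta_v\leq n_v$ \cite{Liu94}. This is used only for the corollaries.
\end{itemize}

The conductor of $X$ is $N_X=\prod N_v^{\max(1,f_v)}$, where $v$ runs over the places of bad reduction of $X$ and $f_v$ is the conductor exponent of the Jacobian. The two generalizations of Szpiro's conjecture in \cite{vK} ask for constants $c,\kappa$, determined by $K$ and $g$, with the following properties.

\medskip
\noindent{\bf Conjecture $(\Delta)$.} \emph{Every hyperelliptic curve $C$ over $K$ of genus $g$ has $\Delta_C\leq cN_C^\kappa$.}

\smallskip
\noindent{\bf Conjecture $(D)$.} \emph{Every curve $X$ over $K$ of genus $g$ has $D_X\leq cN_X^\kappa$.}

\section{Statement of the results}\label{sec:results}

The next three theorems hold with the same effective constants $c,\kappa$. These depend only on $K$ and $g$, and their values are given in (\ref{eq:c1}) and (\ref{eq:c2}).

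\begin{theorem}\label{thm1}
Every hyperelliptic curve $C$ over $K$ of genus $g\geq1$ satisfies $\log\Delta_C\leq cN_C^\kappa$.
\end{theorem}

We call $X$ a \emph{cyclic cover of prime degree} if it has a morphism to $\PP^1_K$ of prime degree which becomes Galois over $\bar K$. We call $X$ \emph{semi-stable} if its reduction is semi-stable at every finite place of $K$.

\begin{theorem}\label{thm2}
Every semi-stable cyclic cover $X$ of prime degree and genus $g\geq2$ satisfies $\log D_X\leq cN_X^\kappa$.
\end{theorem}

\begin{theorem}\label{thm3}
Every curve $X$ over $K$ of genus one satisfies $\log D_X\leq cN_X^\kappa$.
\end{theorem}

For elliptic curves over $\QQ$, modularity gives much better exponents; see Murty--Pasten \cite{MP} and the recent improvements of Pasten \cite{Pas}.

\begin{corollary}\label{cor1}
Every curve $X$ over $K$ of genus two satisfies $\log D_X\leq cN_X^\kappa$.
\end{corollary}

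Let $Q>1$ be a squarefree integer. An algebraic number is a \emph{$Q$-unit} if it is a unit at all finite places prime to $Q$. The weak $abc$-conjecture $(abc)^*$ of \cite{vK} implies that
\begin{equation}\label{eq:abc}
h(\lambda)\leq a(m)\log(QD_L)
\end{equation}
whenever $\lambda$ and $1-\lambda$ are $Q$-units in a number field $L$ of degree at most $m$. Here $a(m)$ depends only on $m$.

\begin{corollary}\label{cor2}
Assume (\ref{eq:abc}). Then $(\Delta)$ holds, and $(D)$ holds for curves of genus one or two and for semi-stable cyclic covers of prime degree.
\end{corollary}

For $g\geq2$, the implication $(abc)^*\Rightarrow(\Delta)$ is proved in \cite[Theorem 3.5]{vK} for curves over $\QQ$ with a rational Weierstrass point. That theorem also gives precise conditional exponents in genus one, which we do not pursue.

We turn to the constants. With an effective $c_0(d,g)$, one may take either of the pairs
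\begin{align}
\kappa&=22dg^4, & c&=c_0(d,g)D_K^{4g^4},\label{eq:c1}\\
\kappa&=144dg^4, & c&=\exp\bigl(502(dg^4)^{4/3}\bigr)D_K^{4g^4}.\label{eq:c2}
\end{align}
If $C$ has a $K$-rational Weierstrass point, then Theorem \ref{thm1} also holds with
\begin{equation}\label{eq:c3}
\kappa=192dg^3,\qquad c=\exp\bigl(736d^{4/3}g^4\bigr)D_K^{5g^3}.
\end{equation}
Since the discriminant is $1$ when the conductor is $1$, these values imply \cite[Theorems 3.1--3.3]{vK} with the constants listed there. In genus one, for instance, (\ref{eq:c1}) is the pair $(22d,\,c(d)D_K^4)$ of \cite{vK}, and (\ref{eq:c2}) is smaller than the pair $(162d,\,5^{(18d)^2}D_K^5)$. In \cite{vK} the constant of Theorem \ref{thm2} was effective only for hyperelliptic curves. Its effectivity in general can also be obtained from Wilms' later lower bound \cite{Wi} for the delta invariant.

\section{Heights}\label{sec:heights}

In this section and the next, $\varphi:X\to\PP^1_K$ has prime degree $q$ and is Galois over $\bar K$. This includes the hyperelliptic case $q=2$. Let $n$ be the number of geometric branch points. The cover is totally ramified above each of them, so Hurwitz's formula reads $2g=(n-2)(q-1)$. Hence $3\leq n\leq2g+2$ and $q\leq2g+1$.

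Let $\Lambda\subset\bar K$ be the set of cross-ratios
\begin{equation}\label{eq:cr}
\frac{(\alpha-\beta)(\gamma-\gamma')}{(\alpha-\gamma)(\beta-\gamma')}
\end{equation}
of four distinct branch points, where factors containing $\infty$ cancel in the usual way. This set does not depend on the coordinate on $\PP^1$. It is stable under $\mathrm{Gal}(\bar K/K)$, under $\lambda\mapsto1/\lambda$ and under $\lambda\mapsto1-\lambda$, and it has at most $6\binom n4\leq6g^4$ elements. We put
$$\mu_v=\max\bigl(\{0\}\cup v(\Lambda)\bigr),\qquad \mu_X=\max\bigl(\{1\}\cup h(\Lambda)\bigr).$$

\begin{proposition}\label{prop:h}
\begin{itemize}
\item[(i)] One has $\sum_v\mu_v\log N_v\leq d\,|\Lambda|\,\mu_X$.
\item[(ii)] Let $\lambda\in\Lambda$, and let $v\nmid q$ be a place of good reduction of $X$. Then $v$ is unramified in $K(\lambda)$, and $\lambda$ and $1-\lambda$ are units at all places above $v$.
\end{itemize}
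\end{proposition}

Part (ii) is due to Par\v{s}in, Oort and de Jong--R\'emond; see \cite[Section 2]{JR}. We include the short argument.

\begin{proof}
(i) We have $\mu_v\leq\sum_{\lambda\in\Lambda}\max(0,v(\lambda))$. Multiply by $\log N_v$ and sum over $v$. The Galois orbit of $\lambda$ contributes the logarithm of the norm of the numerator ideal of $\lambda$ in $K(\lambda)$. This is at most $d\,[K(\lambda):K]\,h(\lambda)$, and (i) follows.

(ii) Let $\sigma$ generate the group of the cover. Choose a finite Galois extension of $K_v$, with valuation ring $\OO$, over which $\sigma$ and the ramification points are defined. Let $\mathcal X$ be the base change to $\OO$ of the smooth model of $X$ at $v$. It is the minimal regular model, so $\sigma$ acts on it. As $q\in\OO^\times$, the fixed scheme of $\sigma$ is smooth over $\OO$ \cite[Section 3]{Ed}. It is also proper with finite generic fiber, hence finite \'etale. So the ramification points have distinct reductions. The inertia group permutes these points and preserves their reductions, so it fixes each of them. Thus it fixes $\Lambda$ pointwise.

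Since $q\in\OO^\times$, taking the quotient by $\sigma$ commutes with reduction. Hence $\mathcal X/\langle\sigma\rangle$ is a smooth model of the line, and so it is isomorphic to $\PP^1_\OO$. Distinct fixed points are distinct orbits, so the branch points have distinct reductions in this model. Their cross-ratios are therefore units.
\end{proof}

\section{Discriminants}\label{sec:disc}

We now bound both discriminant exponents in terms of $\mu_v$. The finite place $v$ is arbitrary and may divide $q$.

\begin{proposition}\label{prop:n}
Suppose $q=2$, and put $\nu=(2g+2)(2g+1)$. Then
$$n_v\leq\nu\bigl(\mu_v+3+3v(\nu)\bigr).$$
\end{proposition}

\begin{proposition}\label{prop:delta}
Suppose $g\geq2$ and $X$ has semi-stable reduction at $v$. Then
$$\delta_v\leq24(g-1)\bigl(\mu_v+4v(q)\bigr).$$
\end{proposition}

Reading local invariants from the distances between branch points is a familiar method; see Kausz \cite{Ka} and the cluster pictures of \cite{DDMM}. For $v\nmid q$ much finer results exist, such as the conductor--discriminant inequalities of Obus--Srinivasan \cite{OS} and Obus--Srinivasan--Stewart \cite{OSS}. Because we need only linear upper bounds, we can avoid determining any minimal model.

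\begin{proof}[Proof of Proposition \ref{prop:n}]
Here $n=2g+2$ and $\nu=n(n-1)$. It suffices to find an integral equation over $K_v$ whose discriminant satisfies the bound. Indeed, the equation constructed below arises from one over $K$ by a M\"obius transformation of $x$ and a rescaling of $y$. Approximating their coefficients closely enough by elements of $K$ changes neither integrality nor the valuation of the discriminant.

If some branch point is $K_v$-rational, move it to $\infty$. Let $\alpha_1,\dotsc,\alpha_{n'}$ be the finite branch points, so that $n'\in\{n-1,n\}$. Their mean lies in $K_v$. After translating $x$ and multiplying $x$ and $y$ by powers of a uniformizer, we obtain an equation over $K_v$ of the form
$$y^2=u\prod_i(x-\alpha_i),\qquad \sum_i\alpha_i=0,\qquad 0\leq\min_iv(\alpha_i)<1,\qquad v(u)\in\{0,1\}.$$
It is integral, and its discriminant is $\Delta=2^{4g}u^{2n-2}\prod_{i<j}(\alpha_i-\alpha_j)^2$. Put $r=1+v(n')$. We claim that any two distinct roots $\alpha,\beta$ satisfy
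\begin{equation}\label{eq:sep}
v(\alpha-\beta)\leq\mu_v+2r.
\end{equation}

We may assume that $\beta$ lies in the disc $\mathcal D=\{v(x-\alpha)\geq r\}$. If $\mathcal D$ contained all the roots, then $n'\alpha_i=\sum_j(\alpha_i-\alpha_j)$ would give $v(\alpha_i)\geq1$ for every $i$. So some root $\gamma$ lies outside $\mathcal D$.

There is a second branch point $\gamma'$ outside $\mathcal D$. Otherwise $\infty$ is not a branch point, and $\gamma$ is the unique root whose differences with all the other roots have valuation less than $r$. Then $\gamma$ is fixed by the Galois group of $K_v$, so it is $K_v$-rational. This contradicts the choice of coordinate.

Now consider the cross-ratio (\ref{eq:cr}). Both factors of its denominator have valuation less than $r$, and $v(\gamma-\gamma')\geq0$. If $\gamma'=\infty$, the two factors containing it are absent. In either case the cross-ratio has valuation at least $v(\alpha-\beta)-2r$, which proves (\ref{eq:sep}). Therefore
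$$v(\Delta)\leq4g\,v(2)+(2n-2)+\nu\bigl(\mu_v+2+2v(n')\bigr).$$
The proposition follows, since $4g$ and $2n-2$ are at most $\nu$, and both $2$ and $n'$ divide $\nu$.
\end{proof}

For Proposition \ref{prop:delta} we work with the Berkovich curve $X^{\mathrm{an}}$ over $\CC_v$. We use two standard facts about the stable model of a curve of genus $g\geq2$ with semi-stable reduction at $v$.
\begin{itemize}
\item[(S1)] Its geometric special fiber has at most $3g-3$ nodes. A node of thickness $\theta$ gives exactly $\theta$ nodes on the minimal regular model \cite[Section 10.3]{Liu02}. By (a), $\delta_v$ is thus the sum of the thicknesses.
\item[(S2)] The points of $X^{\mathrm{an}}$ reducing to a node of thickness $\theta$ form an open annulus $\{0<v(t)<\theta\}$ \cite[Proposition 2.3]{BL}. For $0<s<\theta$, let $\eta_s$ be the point of this annulus given by the Gauss valuation
$$v_s\Bigl(\sum a_it^i\Bigr)=\min_i\bigl(v(a_i)+is\bigr).$$
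Then $\eta_s$ lies on the minimal skeleton, so no neighborhood of $\eta_s$ in $X^{\mathrm{an}}$ is an open disc \cite[Theorem 4.22]{BPR}.
\end{itemize}
The next lemma produces open discs. It is the usual splitting of a Kummer cover by the binomial series; compare Faber's tubular neighborhoods of the ramification locus \cite{Fa}. Put $\rho=2v(q)$.

\begin{lemma}\label{lem:disc}
Let $z$ be a coordinate on $\PP^1$ over $\CC_v$, and let $r\in\QQ$. Suppose that $\{v(z)>r\}$ contains no branch point, except possibly $z=0$. Then the preimage of $\{v(z)>r+\rho\}$ in $X^{\mathrm{an}}$ is a disjoint union of open discs. In particular, $v_s(z)\leq r+\rho$ at each point $\eta_s$ of \textnormal{(S2)}.
\end{lemma}

\begin{proof}
By Kummer theory the cover has an equation $y^q=z^a\prod_\beta(1-z/\beta)^{a_\beta}$ with $0\leq a<q$, where $\beta$ runs over the branch points other than $0$ and $\infty$. On $\{v(z)>r+\rho\}$ we have $v(z/\beta)>\rho$. Moreover $v\bigl(\binom{1/q}{j}\bigr)\geq-j\rho$ for all $j\geq0$. So on this disc the binomial series gives an invertible analytic $q$-th root of the product over $\beta$. The cover is therefore the normalization of $w^q=z^a$ there. This consists of $q$ discs if $a=0$, and of one disc with coordinate $z^{1/q}$ otherwise. The last assertion follows from (S2).
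\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:delta}]
Choose a coordinate $x$ over $\CC_v$ for which $0,1,\infty$ are branch points. The other branch points then lie in $\Lambda$, so every finite branch point $\alpha$ has $v(\alpha)\geq-\mu_v$. Also $v(\alpha-\beta)\leq\mu_v$ for distinct finite branch points $\alpha,\beta$. To see this, take $\gamma\in\{0,1\}$ with $v(\alpha-\gamma)\leq0$, and note that $(\alpha-\beta)/(\alpha-\gamma)\in\Lambda\cup\{1\}$.

Fix a node of thickness $\theta$, and put $R=\mu_v+2\rho$. We claim that
\begin{equation}\label{eq:two}
v_s(x)\geq-R\quad\text{and}\quad v_s(x-b)\leq R\qquad(0<s<\theta,\ b\in\CC_v).
\end{equation}
The first inequality follows from Lemma \ref{lem:disc} with $z=1/x$ and $r=\mu_v$. If no branch point lies in $\{v(x-b)>\mu_v+\rho\}$, the second follows with $z=x-b$ and $r=\mu_v+\rho$. If a branch point $\alpha$ does lie there, take $z=x-\alpha$ and $r=\mu_v$. This gives $v_s(x-\alpha)\leq\mu_v+\rho<v(\alpha-b)$, so again $v_s(x-b)=v_s(x-\alpha)\leq R$.

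The function $x$ has only one pole on $X$. It is therefore analytic on one half of the annulus, say on $\{|v(t)-s_0|<\theta/4\}$ with $s_0\in\{\theta/4,3\theta/4\}$. Write $x=\sum_{i\in\ZZ}a_it^i$ there. The second inequality of (\ref{eq:two}), with $b=a_0$, gives an index $i\neq0$ such that $v(a_i)+is_0\leq R$. The first gives $v(a_i)+is\geq-R$ whenever $|s-s_0|<\theta/4$. Hence $i(s_0-s)\leq2R$ for all such $s$. As $|i|\geq1$, we get $\theta\leq8R$. By (S1), $\delta_v\leq8(3g-3)R$, which is the stated bound.
\end{proof}

\section{Unit equations}\label{sec:units}

This section is a variant of the computation in \cite[Section 6]{vK}. Let $\ell\geq6$ be an integer, put $m=d\ell$, and let $Q>1$ be squarefree.

\begin{proposition}\label{prop:u}
Let $L/K$ have degree at most $\ell$ and be unramified at the finite places prime to $Q$. If $\lambda$ and $1-\lambda$ are $Q$-units of $L$, then $h(\lambda)\leq H$, where
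$$H=D_K^{5\ell/8}\min\bigl(c_1(m)\,Q^{11m/3},\ \exp(35m^{4/3})\,Q^{24m}\bigr)$$
and $c_1(m)\geq1$ is effective and depends only on $m$.
\end{proposition}

Let $U$ consist of the infinite places of $L$ and the places dividing $Q$. Write $s=|U|$, let $P$ be the largest norm of a finite place in $U$, and let $R_U$ be the $U$-regulator. The theorem of Gy\H{o}ry--Yu \cite[Theorem 1]{GY}, in the form \cite[Theorem A]{Gy}, gives
\begin{equation}\label{eq:gy}
h(\lambda)\leq(16ms)^{2s+6}\,P\,R_U(1+\log^*R_U).
\end{equation}
The standard regulator estimates \cite[Lemma 3]{BG} and \cite[Section 1.5]{EG} give
\begin{equation}\label{eq:reg}
R_U\leq D_L^{1/2}(\log^*D_L)^{m-1}\prod_{w\mid Q}\log N_w .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:u}]
Let $Q$ have $k-1$ prime factors. Then $k\geq2$, $k!\leq Q$, $s\leq mk$ and $P\leq Q^m$. From $k^k\leq\exp(k)\,k!$ and $16m^2k\leq(7m)^k$ we obtain
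$$(16ms)^{2s+6}\leq(16m^2k)^{2mk}(16m^2k)^m\leq(7m)^{5mk}Q^{2m}.$$
At a place $w$ of ramification index $e\leq\ell$ over $K$, the different of $L/K$ has exponent at most $e-1+w(e)$. Hence
\begin{equation}\label{eq:dl}
D_L\leq D_K^\ell\prod_{p\mid Q}(p\ell)^m.
\end{equation}
Since $\log p^f\leq(1+\log p)^f$, the product in (\ref{eq:reg}) is at most $W=\prod_{p\mid Q}(1+\log p)^m$. It follows that $1+\log^*R_U\leq2mW\log^*D_L$. Using $\log^*D_L\leq8mD_L^{1/(8m)}$ and then (\ref{eq:dl}), we find
$$R_U(1+\log^*R_U)\leq2m(8m)^mD_L^{5/8}W^2\leq(7m)^{mk}D_K^{5\ell/8}Q^{5m/8}W^2.$$
Thus (\ref{eq:gy}) becomes
$$h(\lambda)\leq(7m)^{6mk}\,W^2\,D_K^{5\ell/8}Q^{29m/8}.$$
Each prime $p\mid Q$ contributes $(7m)^{6m}(1+\log p)^{2m}$ to $(7m)^{6mk}W^2$. This is at most $p^{m/24}$ once $p$ exceeds an effective bound in terms of $m$, which proves the first estimate. For the second, put $a=(7m)^{1/3}$. Then $a^k\leq\exp(a)\,k!$ gives $(7m)^{6mk}\leq\exp(18ma)Q^{18m}$, and we conclude with $W\leq Q^m$ and $18\cdot7^{1/3}<35$.
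\end{proof}

\section{Proofs}\label{sec:proofs}

Let $\varphi:X\to\PP^1_K$ be as in Section \ref{sec:heights}. Take $\ell=6g^4$ and $m=d\ell$, and let $Q$ be the product of the primes dividing $qN_X$. Every $\lambda\in\Lambda$ has degree at most $|\Lambda|\leq\ell$ over $K$. So Propositions \ref{prop:h} (ii) and \ref{prop:u} give $\mu_X\leq H$. Note also that $H\geq Q$.

To prove Theorems \ref{thm1} and \ref{thm2}, it suffices to bound the logarithm of the discriminant by $6m^2H$. Indeed, $Q\leq qN_X$ and $q\leq2g+1$, so the first term in the definition of $H$ yields (\ref{eq:c1}). If $q=2$ or $g\geq2$, then $\log q\leq\frac25m^{1/3}$, and always $6m^2\leq\exp(m^{4/3})$. The second term therefore gives
\begin{equation}\label{eq:explicit}
6m^2H\leq\exp(46m^{4/3})\,D_K^{5\ell/8}N_X^{24m},
\end{equation}
which yields (\ref{eq:c2}).

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $X=C$ and $q=2$. Only places dividing $Q$ contribute to $\Delta_C$. We multiply Proposition \ref{prop:n} by $\log N_v$, sum over these places, and apply Proposition \ref{prop:h} (i). The result is
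\begin{equation}\label{eq:sum1}
\log\Delta_C\leq\nu\,(m\mu_X+3d\log Q+3d\log\nu).
\end{equation}
Since $\nu\leq2\ell$, $\log\nu\leq\ell/2$ and $d\leq m/6$, this is at most $6m^2H$.

If $C$ has a $K$-rational Weierstrass point, we may take $\varphi$ with $\infty$ as a branch point. The proof of Proposition \ref{prop:n} then uses only cross-ratios of quadruples containing $\infty$. These form a Galois stable set of at most $6\binom{2g+1}{3}\leq8g^3$ elements. The same argument, with this set in place of $\Lambda$ and with $\ell=8g^3$, turns (\ref{eq:explicit}) into (\ref{eq:c3}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Summing Proposition \ref{prop:delta} in the same way gives
\begin{equation}\label{eq:sum2}
\log D_X\leq24(g-1)(m\mu_X+4d\log q).
\end{equation}
This is at most $40gmH$, and $40g\leq m$ because $g\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
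The Jacobian $E$ of $X$ is a hyperelliptic curve of genus one. We have $N_E\leq N_X$ by definition, and $D_X=\Delta_E$ by (b). Apply Theorem \ref{thm1} to $E$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
The first follows from Theorem \ref{thm1} and (c). For the second, note that $Q$ has at most $\log_2Q$ prime factors. So (\ref{eq:abc}) and (\ref{eq:dl}) bound $\mu_X$ by a multiple of $\log(QD_K)$, with a factor depending only on $m$. Inserting this in (\ref{eq:sum1}) and (\ref{eq:sum2}) proves $(\Delta)$, and it proves $(D)$ for the curves of Theorem \ref{thm2}. The cases of genus one and two then follow from (b) and (c).
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{BPR} M. Baker, S. Payne and J. Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Contemp. Math. 605 (2013), 93--121; arXiv:1404.0279.
\bibitem{BL} S. Bosch and W. L\"utkebohmert, \emph{Stable reduction and uniformization of abelian varieties I}, Math. Ann. 270 (1985), 349--379.
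\bibitem{BG} Y. Bugeaud and K. Gy\H{o}ry, \emph{Bounds for the solutions of unit equations}, Acta Arith. 74 (1996), 67--80.
\bibitem{DDMM} T. Dokchitser, V. Dokchitser, C. Maistret and A. Morgan, \emph{Arithmetic of hyperelliptic curves over local fields}, Math. Ann. 385 (2023); arXiv:1808.02936.
\bibitem{Ed} B. Edixhoven, \emph{N\'eron models and tame ramification}, Compositio Math. 81 (1992), 291--306.
\bibitem{EG} J.-H. Evertse and K. Gy\H{o}ry, \emph{Unit equations in Diophantine number theory}, Cambridge University Press, 2015.
\bibitem{Fa} X. Faber, \emph{Topology and geometry of the Berkovich ramification locus for rational functions, II}, Math. Ann. 356 (2013), 819--844.
\bibitem{Gy} K. Gy\H{o}ry, \emph{Bounds for the solutions of $S$-unit equations and decomposable form equations II}, Publ. Math. Debrecen 94 (2019); arXiv:1901.11289.
\bibitem{GY} K. Gy\H{o}ry and K. Yu, \emph{Bounds for the solutions of $S$-unit equations and decomposable form equations}, Acta Arith. 123 (2006), 9--41.
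\bibitem{JR} R. de Jong and G. R\'emond, \emph{Conjecture de Shafarevitch effective pour les rev\^etements cycliques}, Algebra Number Theory 5 (2011), 1133--1143.
\bibitem{vK} R. von K\"anel, \emph{On Szpiro's discriminant conjecture}, Int. Math. Res. Not. (2014); arXiv:1310.7980.
\bibitem{vK2} R. von K\"anel, \emph{An effective proof of the hyperelliptic Shafarevich conjecture}, J. Th\'eor. Nombres Bordeaux 26 (2014), 507--530.
\bibitem{Ka} I. Kausz, \emph{A discriminant and an upper bound for $\omega^2$ for hyperelliptic arithmetic surfaces}, Compositio Math. 115 (1999), 37--69.
\bibitem{Liu94} Q. Liu, \emph{Conducteur et discriminant minimal de courbes de genre 2}, Compositio Math. 94 (1994), 51--79.
\bibitem{Liu96} Q. Liu, \emph{Mod\`eles entiers des courbes hyperelliptiques sur un corps de valuation discr\`ete}, Trans. Amer. Math. Soc. 348 (1996), 4577--4610.
\bibitem{Liu02} Q. Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.
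\bibitem{LLR} Q. Liu, D. Lorenzini and M. Raynaud, \emph{N\'eron models, Lie algebras, and reduction of curves of genus one}, Invent. Math. 157 (2004), 455--518.
\bibitem{MP} M. R. Murty and H. Pasten, \emph{Modular forms and effective Diophantine approximation}, J. Number Theory 133 (2013), 3739--3754.
\bibitem{OS} A. Obus and P. Srinivasan, \emph{Conductor-discriminant inequality for hyperelliptic curves in odd residue characteristic}, arXiv:1910.02589.
\bibitem{OSS} A. Obus, P. Srinivasan and C. Stewart, \emph{Conductor-discriminant inequality for tamely ramified cyclic covers I}, arXiv:2609.20553; part II by C. Stewart, arXiv:2609.20585.
\bibitem{Oo} F. Oort, \emph{Hyperelliptic curves over number fields}, in Lecture Notes in Math. 412, Springer, 1974, 211--218.
\bibitem{Par} A. N. Par\v{s}in, \emph{Minimal models of curves of genus 2, and homomorphisms of abelian varieties defined over a field of finite characteristic}, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 67--109.
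\bibitem{Pas} H. Pasten, \emph{Improved bounds for Szpiro's conjecture}, arXiv:2609.17390.
\bibitem{Sa} T. Saito, \emph{Conductor, discriminant, and the Noether formula of arithmetic surfaces}, Duke Math. J. 57 (1988), 151--173.
\bibitem{Wi} R. Wilms, \emph{New explicit formulas for Faltings' delta-invariant}, Invent. Math. 209 (2017), 481--539.
\end{thebibliography}}

\end{document}
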